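\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[hmargin=1in,vmargin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\avg}{avg}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Limit Cycle Oscillations of an Inextensible Cantilever\\ in Subsonic Kutta--Joukowsky Flow}
\author{Claude}
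\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A cantilever in a steady axial airflow is observed to flap periodically once the flow is fast enough. We prove that the standard PDE model has such motions. The flow is compressible, subsonic and potential, with the Kutta--Joukowsky condition. The beam is inextensible, with quasilinear stiffness and with or without nonlinear inertia; the geometrically exact elastica is included. For every fluid density, every sufficiently flexible beam has a subsonic flutter speed, and a continuum of nontrivial time-periodic solutions bifurcates from the flat state at that speed. The proof requires no structural damping, no spectral hypothesis and no numerics. For the model without nonlinear inertia we also bound the mean energy of the oscillations and, when Kelvin--Voigt damping is present, continue the branch globally.
\vskip.15cm
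\noindent {\em Key Terms}: mathematical aeroelasticity, cantilever, flutter, limit cycle oscillations, Hopf bifurcation, Possio equation
\vskip.15cm
\noindent {\em 2020 AMS}: 74F10, 74K10, 35B10, 35B32, 76G25
\end{abstract}

\section{Introduction}

A thin elastic strip, clamped upstream and free downstream, stays flat in a slow airflow and flaps in a fast one. The loss of stability is called {\em flutter}, and the periodic motion which follows is called a {\em limit cycle oscillation} (LCO). There is no periodic forcing: the strip selects its own frequency and draws energy from the steady stream. These oscillations have been measured in wind tunnels \cite{TYD}, simulated \cite{TYD,AS}, and used to drive piezoelectric energy harvesters \cite{harvest}.

The PDE model of this configuration couples a potential flow satisfying the Kutta--Joukowsky condition (KJC) \cite{bal,LW} to an inextensible beam \cite{DM,DW}. The coupled nonlinear system was recently studied by Deliyianni, Lasiecka and Webster \cite{DLW}. The nonlinearity is included in order to capture LCOs. The rigorous theory, however, concerns the Cauchy problem on a short time interval, and the evidence that the model has any periodic motion is numerical. The purpose of this paper is to prove that it does.

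Three features prevent an application of the usual Hopf theorem. The wake and the acoustic waves place continuous spectrum on the imaginary axis. The undamped beam is quasilinear, so its periodic problem loses derivatives. Finally, the aeroelastic eigenvalues are not explicit, so their simplicity, transversality and nonresonance cannot be checked by hand.

\subsection{The Beam in Axial Flow}

We take the length of the beam, its mass density and the speed of sound equal to one. The parameters are the flow speed $0<U<1$, the fluid density $\rho>0$, the stiffness $D>0$, and a Kelvin--Voigt coefficient $\delta\ge0$. The case of main interest is $\delta=0$. The flow potential $\phi(x,z,t)$ on $\R^2_+=\{z>0\}$ and the transverse deflection $w(x,t)$ satisfy
\begin{equation}\label{system}
\begin{cases}
(\partial_t+U\partial_x)^2\phi=\Delta\phi & \text{in } \R^2_+,\\
\partial_z\phi=w_t+Uw_x & \text{on } (0,1)\times\{z=0\},\\
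p\equiv(\phi_t+U\phi_x)|_{z=0}=0 & \text{on } \R\setminus[0,1],\\
w_{tt}+\partial_x^4(Dw+\delta w_t)+F(w)=\rho\,p & \text{in } (0,1),\\
w=w_x=0 \text{ at } x=0,\quad w_{xx}=w_{xxx}=0 \text{ at } x=1.
\end{cases}
\end{equation}
The side conditions are those of thin airfoil theory \cite{bal}. The load $p$ vanishes continuously at the trailing edge $x=1$, and it may have an $x^{-1/2}$ singularity at the leading edge. Neither sound nor vorticity arrives from infinity. These conditions are made precise in Section \ref{sec:possio}.

\subsection{Inextensible Cantilevers}

Inextensibility determines the axial displacement $u$ from $w$. Let $\chi$ be even and real analytic near $0$, with $\chi(0)=0$, and let $\iota\in\{0,1\}$. Impose $u_x=-\chi(w_x)$. Hamilton's principle, with kinetic energy $\frac12(\|w_t\|^2+\iota\|u_t\|^2)$ and potential energy $\frac D2(\|w_{xx}\|^2+\|u_{xx}\|^2)$, gives
\begin{equation}\label{F}
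F(w)=\partial_x\Big[\chi'(w_x)\Big(\iota\int_x^1u_{tt}\,dy-Du_{xxx}\Big)\Big],\qquad u=-\int_0^x\chi(w_x)\,dy .
\end{equation}
This covers three models.
\begin{itemize}
\item[(a)] If $\chi(y)=y^2/2$ and $\iota=0$, then $F(w)=D\partial_x^2[w_x^2w_{xx}]-D\partial_x[w_{xx}^2w_x]$. Up to scaling, \eqref{system} is the system of \cite{DLW} when $\delta=0$, and its regularization there when $\delta>0$.
\item[(b)] If $\chi(y)=y^2/2$ and $\iota=1$, we obtain the Dowell--McHugh beam with nonlinear inertia \cite{DM}. The local theory of \cite{DW} for this beam requires $\delta>0$, even without a flow.
\item[(c)] If $\chi(y)=1-\sqrt{1-y^2}$ and $\iota=1$, we obtain Euler's geometrically exact elastica under a transverse load.
\end{itemize}

\subsection{Main Results and Relation to Previous Work}

We call $\la$, with $\re\la\ge0$, an {\em eigenvalue} if the linearization of \eqref{system} has a nonzero solution proportional to $e^{\la t}$; see \eqref{pencil}. The {\em flutter speed} is
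\[
U_*=\inf\{U\in(0,1):\text{ there is an eigenvalue with }\re\la>0\},
\]
with $U_*=1$ if the set is empty. The supporting linear theorem says that flutter occurs.

\begin{theorem}[Flutter]\label{th:linear}
Let $\rho>0$ and $0<U_1<1$. There is $\epsilon_0>0$ such that $0<U_*<U_1$ whenever $D+\delta<\epsilon_0$. For all values of the parameters, $\la=0$ is not an eigenvalue.
\end{theorem}

Let $\|\cdot\|$ be the norm of $L^2(0,1)$, and let $V=\{v\in H^2(0,1):v(0)=v'(0)=0\}$, with $\|v\|_V=\|v''\|$. For $\la\in\C$ put $\|v\|_{(\la)}^2=\|v\|_V^2+|\la|^2\|v\|^2$. We seek the deflection as $w(x,\om t)$, where $\om>0$ is unknown and $w$ lies in the space $\cH^s$ of real functions
\[
w(x,\tau)=\sum_{k\text{ odd}}w_k(x)e^{ik\tau},\qquad \|w\|_s^2=\sum_k|k|^{2s}\|w_k\|_{(k)}^2<\infty .
\]
These functions satisfy $w(\tau+\pi)=-w(\tau)$, so a nonzero one is never stationary. A triple $(w,\om,U)$ is a {\em periodic solution} if $w(x,\om t)$ and the flow it generates form a strong solution of \eqref{system}, as defined in Section \ref{sec:solutions}. It is {\em nontrivial} if $w\ne0$. Sets of triples carry the topology of $\cH^2\times\R^2$, and a {\em continuum} is a compact connected set. Our main result follows.

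\begin{theorem}[Limit Cycle Oscillations]\label{th:main}
Let $F$ be given by \eqref{F} and let $\delta\ge0$. Suppose that $U_*<1$, as is the case for every $\rho>0$ when $D+\delta$ is small. Then there are an eigenvalue $i\om_*$ at the speed $U_*$, with $\om_*>0$, and a continuum $\mathcal C\supsetneq\{(0,\om_*,U_*)\}$, all of whose other points are nontrivial periodic solutions of \eqref{system}.

In particular, for every sufficiently small $r>0$ there is a periodic solution $(w_r,\om_r,U_r)$ with $\|w_r\|_2=r$, and $(\om_r,U_r)\to(\om_*,U_*)$ as $r\to0$. Given any $l$, the continuum can be chosen to consist of solutions of class $C^l$ in time.
\end{theorem}

For model (a) we can also treat large amplitudes. Call $(0,\om,U)$ a {\em neutral point} if $ik\om$ is an eigenvalue at the speed $U$ for some odd $k$. Let $\mathcal S$ consist of the nontrivial periodic solutions and the neutral points.

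\begin{theorem}[Saturation and Global Continuation]\label{th:global}
Consider model {\rm(a)}.
\begin{itemize}
\item[\rm(i)] For each $U_1<1$, the time average of $\|w_t\|^2+\|w_{xx}\|^2+\|w_xw_{xx}\|^2$ is bounded over all periodic solutions with $U\le U_1$. The bound is independent of the period and of $\delta\ge0$.
\item[\rm(ii)] Let $\delta>0$ and $U_*<1$. For some eigenvalue $i\om_*$ at the speed $U_*$, the connected component of $(0,\om_*,U_*)$ in $\mathcal S$ has at least one of the following properties: it contains a nontrivial periodic solution at every speed $U\in(U_*,1)$; the period $2\pi/\om$ is unbounded on it; it contains a neutral point with $U\neq U_*$.
\end{itemize}
\end{theorem}

\begin{remark}[Scope]
We use ``LCO'' in the aeroelastic sense of a self-sustained periodic motion. We do not determine the stability of these motions or the direction of the bifurcation, and $2\pi/\om$ is not claimed to be the least period. The flows have locally finite energy, which is the natural class for a motion whose wake is infinitely long.
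\end{remark}

The flutter of a cantilever in axial flow was computed by modal truncation in \cite{KDO,huang}, and the continuum problem was considered in \cite{BT}. The underlying Possio integral equation is studied in \cite{bal,shubov}. Semigroup formulations of the KJC appear in \cite{LW,DLW}. We take the model from \cite{DLW} but use none of its results. One difference should be noted. The strong solutions there have $p\in H^{1/2}(\R)$, whereas we admit the leading edge singularity, which is already present for a flat plate at incidence.

Holmes and Marsden \cite{HM} treated panel flutter as a Hopf bifurcation, with structural damping and with the flow replaced by piston theory. Balakrishnan \cite{bal} identifies the flutter speed of a wing model with a Hopf point and expands the oscillation in a harmonic series. Bonheure, Galdi and Gazzola \cite{BGG} prove a Hopf theorem for a spring-mounted rigid body in a viscous flow, assuming that a simple nonresonant eigenvalue crosses the imaginary axis transversally. Spectral hypotheses of this kind are also made in the Hopf theorems for parabolic-hyperbolic and hyperbolic equations in \cite{KA,KR}. The use of frictional damping to construct periodic solutions despite a loss of derivatives goes back to Rabinowitz \cite{rab} and Craig \cite{craig}. To our knowledge, Theorem \ref{th:main} is the first existence theorem for self-excited periodic motion of a cantilever coupled to a potential flow.

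{\bf Summary}: The proof has three ingredients, each built on a classical idea.
\begin{itemize}
\item At high frequency, the radiation of sound acts on the beam as frictional damping. We prove this, edges included, by Schwarzschild's iteration \cite{schw}, which is used in airfoil theory in \cite{amiet}. This estimate takes the place of structural damping.
\item A very flexible beam behaves like a long one, and an infinite beam can be absolutely unstable \cite{CO}. It is a physical principle that such an instability persists in long finite systems \cite{kul}. We prove it here from a Szeg\H{o} limit \cite{KMS} and a normal family argument of the kind used for Toeplitz spectra \cite{hirschman}.
\item An equivariant degree, in the tradition of \cite{fuller,ize,AY,CMY}, gives branches of Galerkin approximations without any nondegeneracy. A cancellation due to the variational form of \eqref{F} gives bounds that are uniform in the approximation.
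\end{itemize}

\subsection{Outline of the Paper}

Section \ref{sec:linear} reduces the flow to an operator on the beam, estimates this operator, and proves Theorem \ref{th:linear}. Section \ref{sec:nonlinear} contains the nonlinear estimates, the degree argument, and the limit passage that proves Theorems \ref{th:main} and \ref{th:global}.

\section{Development of the Linear Theory}\label{sec:linear}

We write $(f,g)=\int_0^1f\bar g$, and we use the same bracket for the duality between $V'$ and $V$. Functions on $(0,1)$ are extended by zero. The operator $\cA=\partial_x^4:V\to V'$ is defined by $(\cA w,v)=(w'',v'')$. Let $\Pi=\{\re\la\ge0\}$, $\beta=\sqrt{1-U^2}$ and $\hat f(\xi)=\int e^{-ix\xi}f\,dx$, and let $\Op(m)$ be the Fourier multiplier with symbol $m$. We fix an arbitrary $U_1<1$. The constants in Sections \ref{sec:solv}--\ref{sec:eig} are uniform in $0<U\le U_1$.

\subsection{Load Space and the Possio Operator}\label{sec:possio}

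Let $Hf(x)=\frac1\pi\,\mathrm{p.v.}\int_0^1\frac{f(y)}{x-y}\,dy$ for $0<x<1$. We use the following classical facts \cite{tricomi,OE}. The operator $H$ is bounded on $L^q(0,1)$ for $1<q<\infty$, and $\int fHg=-\int gHf$ for $f\in L^4$, $g\in L^{4/3}$. Its kernel in $L^{4/3}$ is spanned by $\eta_0=(x(1-x))^{-1/2}$. On $L^4$ it is injective, with range $\{f:\int f\eta_0=0\}$. Finally, $\eta=\sqrt{(1-x)/x}$ satisfies $H\eta=1$. Hence $H$ is an isomorphism of
\[
X=\{p=\alpha\eta+p_1:\ \alpha\in\C,\ p_1\in L^4(0,1)\},\qquad \|p\|_X=|\alpha|+\|p_1\|_{L^4},
\]
onto $L^4(0,1)$. The space $X$ encodes the KJC, since it allows an inverse square root only at the leading edge.

For $\re\la>0$ put $\kappa_1=\la/(1+U)$, $\kappa_2=\la/(1-U)$, $\kappa=\kappa_1+\kappa_2$, and, with principal roots,
\[
\sigma=\la+iU\xi,\qquad \gamma=\beta(\kappa_1+i\xi)^{1/2}(\kappa_2-i\xi)^{1/2},\qquad m=\gamma/\sigma .
\]
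Then $\gamma^2=\sigma^2+\xi^2$ and $\re\gamma>0$. The number $m^2=1+\xi^2/\sigma^2$ avoids $(-\infty,0]$ and $m(0)=1$, so $m$ is its principal root. Therefore
\begin{equation}\label{rem}
\re m>0 \text{ on }\R,\qquad \re m\ge\tfrac12\ \text{ for }|\xi|\le|\la|/4 .
\end{equation}
The flow $e^{\la t}\phi$ with load $e^{\la t}p$, $p\in X$, is given by $\hat\phi=e^{-\gamma z}\hat p/\sigma$. The function
\[
E(x,z)=\frac1{\pi\beta}\,e^{U\la x/\beta^2}K_0\Big(\frac{\la}{\beta^2}\sqrt{x^2+\beta^2z^2}\Big),
\]
where $K_0$ is the modified Bessel function, has $\hat E=e^{-\gamma z}/\gamma$. Thus
\begin{equation}\label{flow}
\phi(\cdot,z)=-\partial_zE(\cdot,z)*\Phi,\qquad \Phi(x)=\frac1U\int_{-\infty}^xe^{-\la(x-y)/U}p(y)\,dy .
\end{equation}
On the beam $\partial_z\phi=-P(\la)p$, where $P(\la)p=\Op(m)p|_{(0,1)}$ is the {\em Possio operator}.

We now extend $P$ to $\Pi$. Write $E=E(\cdot,0)$ and $E_1=-\beta^2E'-\beta/(\pi x)$. By the series for $K_0$, both $\la E$ and $E_1$ have the form $\la[a(\la x)\log(\la|x|)+b(\la x)]$, with $a,b$ entire and analytic in $U\in(-1,1)$. As elements of $L^4(-1,1)$ they are continuous in $(\la,U)\in\Pi\times[0,1)$ and vanish at $\la=0$. The identity $U^2m=(-\beta^2\sigma+2\la-\la^2/\sigma)/\gamma$ gives
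\begin{equation}\label{possio}
Pp=\frac\beta UHp+\Gamma*p,\qquad
\Gamma=\frac{E_1}U+\frac{1+U^2}{U^2}\la E-\frac{\la e^{-\la x/U}}{U^3}\Big(c_U+\int_0^xe^{\la y/U}\la E\,dy\Big).
\end{equation}
Here $c_U=\int_{-\infty}^0e^{\la y/U}\la E\,dy$ is analytic in $U$, and it is independent of $\la$ by scaling. Formula \eqref{possio} defines a Fredholm operator $P:X\to L^4$ of index zero. It is continuous on $\Pi\times(0,1)$ and analytic in $(\la,U)$ near each point with $\la\ne0$, and $P(0)=(\beta/U)H$.

Next, $\sigma m=(\la^2+2U\la i\xi+\beta^2\xi^2)/\gamma$. One integration in $x$ gives, for all $\la\in\Pi$ by continuity,
\begin{equation}\label{integrated}
UPp+\la\int_0^xPp=\beta Hp+\mathcal Kp+\text{const},\qquad \mathcal Kp=E_1*p+2U\la E*p+\la\int_0^x\la E*p .
\end{equation}
The operator $\mathcal K:X\to L^4$ is compact, is norm continuous on $\Pi\times[0,1)$, and vanishes at $\la=0$.

For imaginary $\la\ne0$ we define the {\em outgoing flow} with load $p$ by \eqref{flow}. Its trace $\Phi$ is bounded, vanishes upstream, and is convected along the wake. With $r=|(x,z)|$, we have $|\partial_zE|\lesssim z(r^{-2}+|\la|^{1/2}r^{-3/2})$ on $\Pi$. So $\phi$ is the locally bounded limit of the flows for $\la+\epsilon$, $\epsilon\downarrow0$, and Green's identity against test functions passes to the limit. Thus $\phi$ solves the flow equation, with $(\la+U\partial_x)\Phi=p$ on $\R$ and $\partial_z\phi=-Pp$ on $(0,1)$. Since $\Phi\in H^{1/2}_{loc}$, elliptic regularity gives $\phi\in H^1_{loc}(\overline{\R^2_+})$, with bounds polynomial in $|\la|$.

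\subsection{Solvability of the Flow Problem}\label{sec:solv}

The first term on the right of \eqref{accretive} below is the classical leading edge suction.

\begin{lemma}\label{le:solv}
For $\la\in\Pi$ and $p=\alpha\eta+p_1\in X$,
\begin{equation}\label{accretive}
\re(Pp,p)\ge\frac{\pi\beta}{2U}|\alpha|^2+\frac1{4\pi}\int_{|\xi|\le|\la|/4}|\hat p|^2\,d\xi .
\end{equation}
The operator $P(\la):X\to L^4$ is invertible, and its inverse $R(\la)$ satisfies
\begin{equation}\label{Rbound}
\|R(\la)g\|_X\le C_\Lambda(|\la|+U)\|g\|_{L^4}\qquad\text{for }|\la|\le\Lambda .
\end{equation}
\end{lemma}

\begin{proof}
Antisymmetry and $H\eta=1$ give $\re(Hp,p)=|\alpha|^2\int\eta=\frac\pi2|\alpha|^2$. For $\re\la>0$ we have $\hat\Gamma=m+i(\beta/U)\operatorname{sgn}\xi\in L^2$ and $\hat p\in L^4$. Hence $\re(\Gamma*p,p)=\frac1{2\pi}\int\re m\,|\hat p|^2$. Now \eqref{accretive} follows from \eqref{rem}, and it extends to $\Pi$ by continuity.

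Since the index is zero, it remains to prove that $\|p\|_X\le C_\Lambda(|\la|+U)\|Pp\|_{L^4}$. Otherwise there is a sequence with
\[
\|p_n\|_X=1,\qquad (|\la_n|+U_n)\|Pp_n\|_{L^4}\to0,\qquad (\la_n,U_n)\to(\la,U),\qquad p_n\rightharpoonup p .
\]
By \eqref{accretive}, $\alpha_n\to0$. If $\la=0$, then $\mathcal Kp_n\to0$. If $\la\neq0$, then $Pp_n\to0$, so the entire function $\hat p$ vanishes on an interval by \eqref{accretive}. Then $p=0$, and again $\mathcal Kp_n\to0$. By \eqref{integrated}, $Hp_n\to0$ in $L^4$ modulo constants. Hence $p_n-\alpha_n\eta\to0$ in $L^4$, a contradiction.
\end{proof}

\subsection{High Frequencies and Radiation Damping}

In this subsection $\Lambda=|\la|$. For $g\in H^1(0,1)$ define
\[
\cN(g)=\sum_{j=1,2}\int_0^\infty\Big(\Big|\int_0^1e^{-(\kappa_j+r)y}g(y)\,dy\Big|+\Big|\int_0^1e^{-(\kappa_j+r)y}g(1-y)\,dy\Big|\Big)\frac{dr}{\sqrt r}.
\]
Integrate by parts in $y$, and use $|\kappa_j+r|\gtrsim\Lambda+r$ and $\|e^{-ry}\|\le r^{-1/4}$. This gives
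\begin{equation}\label{Nbound}
\cN(g)\lesssim\Lambda^{-1/2}\|g\|_{L^\infty}+\Lambda^{-3/4}\|g'\| .
\end{equation}
Let $d(x)$ denote the distance from $x$ to the ends of the beam.

\begin{lemma}[Edge Corrections]\label{le:edge}
There is $\Lambda_0\ge1$ such that, for $\re\la>0$, $\Lambda\ge\Lambda_0$ and $f,g\in H^1(0,1)$,
\[
R(\la)g=\Op(1/m)g+q\ \text{ on }(0,1),\qquad |q|\lesssim\cN(g)\,d^{-1/2},\qquad \Big|\int_0^1qf\Big|\lesssim\cN(g)\cN(f).
\]
\end{lemma}

\begin{proof}
{\bf Step 1: Half-line solutions.} For $r>0$ let $e_r^+(x)=e^{-(\kappa_1+r)x}$ and $e_r^-(x)=e^{(\kappa_2+r)x}$. The operators $(\kappa_1+\partial_x)^{-1/2}$ and $(\kappa_2-\partial_x)^{-1/2}$ are convolutions with $\mathbf 1_{\pm x>0}\,\pi^{-1}\int_0^\infty t^{-1/2}e_t^\pm\,dt$, respectively. Define
\begin{align*}
p_r^{\rm te}&=\sqrt{\kappa+r}\;(\kappa_2-\partial_x)^{-1/2}[\mathbf 1_{x>0}e_r^+],\\
p_r^{\rm le}&=\frac{\sqrt{\kappa+r}}{\la+U(\kappa_2+r)}\,(\la+U\partial_x)(\kappa_1+\partial_x)^{-1/2}[\mathbf 1_{x<0}e_r^-].
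\end{align*}
For fixed $\la$ and $U$, their norms in $L^1(\R)$ are $O((1+r)^{-1/2})$. By the factorization of $m$, the distribution $\Op(m)p_r^{\rm te}$ vanishes on $x<0$, and $\Op(m)p_r^{\rm le}$ vanishes on $x>0$. Direct integration gives
\[
p_r^{\rm te}=\begin{cases}e_r^+,&x>0,\\ \int_0^\infty S(t,r)e_t^-\,dt,&x<0,\end{cases}\qquad
p_r^{\rm le}=\begin{cases}\int_0^\infty\tilde S(t,r)e_t^+\,dt,&x>0,\\ e_r^-,&x<0,\end{cases}
\]
where
\[
S(t,r)=\frac{\sqrt{\kappa+r}}{\pi\sqrt t\,(\kappa+r+t)},\qquad \tilde S(t,r)=\frac{\la-U(\kappa_1+t)}{\la+U(\kappa_2+r)}\,S(t,r).
\]
The last quotient is at most $\sqrt2(\Lambda+Ut)/(\Lambda+Ur)\le\sqrt2(\Lambda+r+t)/(\Lambda+r)$ in modulus. So both kernels are $O(t^{-1/2}(\Lambda+r)^{-1/2})$. On $Y=L^1((0,\infty);(\Lambda+r)^{-1/2}dr)$, the corresponding integral operators satisfy
\begin{equation}\label{Sbound}
|Sb(t)|+|\tilde Sb(t)|\lesssim t^{-1/2}\|b\|_Y .
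\end{equation}

\noindent{\bf Step 2: Matching.} Let $p_0=\Op(1/m)g=(\la+U\partial_x)E*g$. It belongs to $L^4(0,1)$, since the zero extension of $g$ has bounded variation. For $\pm x>0$ we have $E=(\pi\beta)^{-1}\int_0^\infty r^{-1/2}(\kappa+r)^{-1/2}e_r^\pm\,dr$. Hence $p_0=\int f_+(r)e_r^+(x-1)\,dr$ for $x>1$, and $p_0=\int f_-(r)e_r^-(x)\,dr$ for $x<0$, with
\[
f_+(r)=\frac{\la-U(\kappa_1+r)}{\pi\beta\sqrt r\sqrt{\kappa+r}}\int_0^1e_r^+(1-y)g(y)\,dy,\qquad
f_-(r)=\frac{\la+U(\kappa_2+r)}{\pi\beta\sqrt r\sqrt{\kappa+r}}\int_0^1e_r^-(-y)g(y)\,dy .
\]
In particular $\|f_\pm\|_Y\lesssim\cN(g)$. For $a,b\in Y$, the function
\[
p=p_0-\int_0^\infty a(r)\,p_r^{\rm le}\,dr-\int_0^\infty b(r)\,p_r^{\rm te}(\cdot-1)\,dr\in L^1(\R)
\]
satisfies $\Op(m)p=g$ on $(0,1)$. It vanishes off $[0,1]$ provided that
\[
a(t)+e^{-\kappa_2-t}Sb(t)=f_-(t),\qquad b(t)+e^{-\kappa_1-t}\tilde Sa(t)=f_+(t).
\]
By \eqref{Sbound}, the operators $e^{-t}S$ and $e^{-t}\tilde S$ have norm $O(\Lambda^{-1/2})$ on $Y$. For large $\Lambda$ the system therefore has a solution with $\|a\|_Y+\|b\|_Y\lesssim\cN(g)$. On $(0,1)$,
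\[
q\equiv p-p_0=-\int_0^\infty\tilde Sa(t)\,e_t^+(x)\,dt-\int_0^\infty Sb(t)\,e_t^-(x-1)\,dt,
\]
and \eqref{Sbound} yields both estimates on $q$.

\medskip\noindent{\bf Step 3: The KJC.} We have $p\in L^{4/3}$, and $Hp\in L^4$ by \eqref{possio}. So $p-c\eta_0\in X$ for some constant $c$. By dominated convergence, $t^{1/2}Sb(t)\to0$ as $t\to\infty$. Hence $q=o((1-x)^{-1/2})$ as $x\to1$, which forces $c=0$. Thus $p=R(\la)g$.
\end{proof}

A deflection $e^{\la t}w$ produces the load $-e^{\la t}A(\la)w$, where
\[
A(\la)w=R(\la)(\la w+Uw') .
\]
The next result says that at high frequency this load is $-w_t$, up to a smaller error.

\begin{corollary}[Piston Approximation]\label{co:piston}
For $\la\in\Pi$ with $|\la|\ge\Lambda_0$, and $w,v\in V$,
\[
|(A(\la)w,v)-\la(w,v)|\lesssim|\la|^{-4/3}\|w\|_{(\la)}\|v\|_{(\la)} .
\]
\end{corollary}

\begin{proof}
By continuity we may take $\re\la>0$. Put $[g]=\|g\|+\Lambda^{-1/2}\|g'\|$, so that $\|g\|_{L^\infty}\lesssim\Lambda^{1/4}[g]$. We first show that
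\begin{equation}\label{piston}
|(Rg-g,f)|\lesssim\Lambda^{-1/3}[g][f].
\end{equation}
By \eqref{Nbound}, the term $q$ contributes $O(\Lambda^{-1/2}[g][f])$. Since $\re m>0$, we have $|\sigma+\gamma|^2\ge|\sigma|^2+|\gamma|^2\gtrsim\Lambda^2+\xi^2$. Hence
\[
\Big|\frac1m-1\Big|=\frac{\xi^2}{|\gamma||\sigma+\gamma|}\lesssim\xi^2\mu(\xi),\qquad \mu=\frac1{|\gamma|(\Lambda+|\xi|)} .
\]
The branch points $i\kappa_1$ and $-i\kappa_2$ of $\gamma$ are at least $2\Lambda$ apart. Scaling then gives $\|\mu\|_{L^1}\lesssim\Lambda^{-1}$ and $\|\mu\|_{L^{3/2}}\lesssim\Lambda^{-4/3}$. Also $|\xi\hat g|\le2\|g\|_{L^\infty}+|\widehat{g'}|$, where $g'$ is the derivative on $(0,1)$, and $\|\widehat{g'}\|_{L^6}\lesssim\|g'\|$. So
\[
\int\mu\,|\xi\hat g|^2\,d\xi\lesssim\Lambda^{-1}\|g\|_{L^\infty}^2+\Lambda^{-4/3}\|g'\|^2\lesssim\Lambda^{-1/3}[g]^2 ,
\]
and \eqref{piston} follows by Cauchy--Schwarz.

Interpolation gives $\|v'\|\lesssim\Lambda^{-1/2}\|v\|_{(\la)}$ on $V$. Consequently $[v]\lesssim\Lambda^{-1}\|v\|_{(\la)}$, $[\la w+Uw']\lesssim\|w\|_{(\la)}$ and $|(w',v)|\lesssim\Lambda^{-3/2}\|w\|_{(\la)}\|v\|_{(\la)}$. Apply \eqref{piston} with $g=\la w+Uw'$ and $f=v$.
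\end{proof}

\subsection{Eigenvalues and the Onset of Instability}\label{sec:eig}

A number $\la\in\Pi$ is an eigenvalue when there is a nonzero $w\in V$ with
\begin{equation}\label{pencil}
T(\la,U)w\equiv\la^2w+(D+\delta\la)\cA w+\rho A(\la)w=0 .
\end{equation}
Write $T=(D+\delta\la)\cA(I+K)$. The operator $K$ maps $V$ boundedly into $V\cap W^{4,1}\subset H^3$, so it is Hilbert--Schmidt on $V$.

We recall some facts about a Hilbert--Schmidt operator $K$ with eigenvalues $\mu_i$ \cite{simon}. One has $\sum|\mu_i|^2\le\|K\|_\HS^2$, and $\tr K^j=\sum\mu_i^j$ for $j\ge2$. The determinant $\det_2(I+K)=\prod(1+\mu_i)e^{-\mu_i}$ is analytic in $K$, is bounded by $\exp(\frac12\|K\|_\HS^2)$, and vanishes exactly when $I+K$ is not invertible.

The eigenvalues are thus the zeros of $\Theta(\la,U)=\det_2(I+K(\la,U))$. This function is continuous on $\Pi\times(0,1)$, is analytic near each point with $\la\ne0$, and satisfies $\Theta(\bar\la,U)=\overline{\Theta(\la,U)}$.

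\begin{lemma}\label{le:garding}
There are $c,C,\Lambda_1>0$, independent of $\delta\ge0$, such that for $\la\in\Pi$ and $w\in V$,
\begin{equation}\label{garding}
\re\big(Tw,(\la+\tfrac\rho2)w\big)\ge c\|w\|_{(\la)}^2+\delta|\la|^2\|w\|_V^2-C\,\mathbf 1_{|\la|\le\Lambda_1}\|w\|^2 .
\end{equation}
In particular, all eigenvalues satisfy $|\la|\le\Lambda_1$.
\end{lemma}

\begin{proof}
On $\Pi$ we have
\[
\re[(\bar\la+\tfrac\rho2)(\la^2+\rho\la)]\ge\tfrac\rho2|\la|^2,\qquad \re[(\bar\la+\tfrac\rho2)(D+\delta\la)]\ge\tfrac\rho2D+\delta|\la|^2 .
\]
The remaining term is $\rho(\bar\la+\frac\rho2)(Aw-\la w,w)$. For large $|\la|$ it is $O(|\la|^{-1/3}\|w\|_{(\la)}^2)$ by Corollary \ref{co:piston}. For bounded $|\la|$ it is $O(\|w\|_V\|w\|_{L^4})$ by \eqref{Rbound}, and hence at most $\epsilon\|w\|_V^2+C_\epsilon\|w\|^2$.
\end{proof}

\begin{lemma}\label{le:stable}
Zero is never an eigenvalue. For sufficiently small $U$ there is no eigenvalue in $\Pi$.
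\end{lemma}

\begin{proof}
If $T(0,U)w=0$, we may take $w$ real. Then $Dw''''=\rho p$ and $\beta Hp=-U^2w'$, with $p\in X$ and $w''(1)=w'''(1)=0$. Since $xp\in L^4$ and $H(xp)=xHp-\frac1\pi\int p$, antisymmetry gives $\int xp\,Hp=\frac1{2\pi}(\int p)^2$. The multiplier $xw'$ now yields
\[
\frac{3D}2\|w''\|^2=\rho\int_0^1xw'p=-\frac{\rho\beta}{2\pi U^2}\Big(\int_0^1p\Big)^2 .
\]
Thus $w=0$.

Suppose next that $T(\la_n,U_n)w_n=0$ with $U_n\to0$ and $\|w_n\|_V=1$. We may assume that $\la_n\to\la$ and $w_n\rightharpoonup w$. The loads $p_n=-A(\la_n)w_n$ satisfy $\|p_n\|_X\lesssim|\la_n|+U_n$. Testing \eqref{pencil} with $\la_nw_n$ shows that $\re(p_n,\la_nw_n)\ge0$. Hence
\[
\re(Pp_n,p_n)=-\re(\la_nw_n+U_nw_n',p_n)\le CU_n .
\]
It follows that $p_n\rightharpoonup0$: by \eqref{accretive} if $\la\ne0$, and by the bound on $p_n$ if $\la=0$. Differentiating \eqref{integrated} and passing to the limit gives $\la^2w=0$. So $\la_nw_n\to0$ in $L^2$, and
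\[
D\le|D+\delta\la_n|\le\|\la_nw_n\|^2+\rho|(p_n,w_n)|\to0,
\]
a contradiction.
\end{proof}

The following lemma replaces the transversality hypothesis of Hopf's theorem.

\begin{lemma}[Crossing]\label{le:crossing}
Suppose that $U_*<1$. Then $U_*>0$, and there are finitely many eigenvalues at the speed $U_*$. There is $\epsilon_*>0$ such that no eigenvalue is imaginary for $0<|U-U_*|\le\epsilon_*$. At $U_*-\epsilon_*$ there is no eigenvalue in $\Pi$, and at $U_*+\epsilon_*$ there is at least one.
\end{lemma}

\begin{proof}
Let $\mathcal I$ be the set of speeds having an eigenvalue in $\Pi$, and let $U_\flat$ be the infimum of its interior. By Hurwitz's theorem, the speeds having an eigenvalue with $\re\la>0$ form an open subset of $\mathcal I$. Together with Lemma \ref{le:stable}, this gives $0<U_\flat\le U_*$. In particular, $U_\flat$ is not an interior point of $\mathcal I$.

By Lemmas \ref{le:garding} and \ref{le:stable}, $\Theta(\cdot,U_\flat)$ has finitely many zeros in $\Pi$. Surround them by small discs. For $U$ near $U_\flat$, let $\la_1(U),\dots,\la_n(U)$ be the zeros of $\Theta(\cdot,U)$ in these discs. They include all eigenvalues in $\Pi$, and their symmetric polynomials are analytic in $U$. Hence
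\[
\mathcal D(U)=\prod_{j,l}\big(\la_j(U)+\overline{\la_l(U)}\big)
\]
is real analytic. If $\mathcal D(U)=0$, then some $\la_j(U)$ lies in $\Pi$, so $U\in\mathcal I$. Therefore $\mathcal D$ is not identically zero, and no eigenvalue is imaginary for $U$ in a punctured neighborhood of $U_\flat$.

By the argument principle, the number of eigenvalues in $\Pi$ is constant on each side of $U_\flat$ in this neighborhood. It is zero on the left, because $U_\flat\le U_*$. It is positive on the right, by the definition of $U_\flat$. Thus $U_\flat=U_*$.
\end{proof}

\subsection{Instability of Flexible Beams and Proof of Theorem \ref{th:linear}}

Fix $\rho$ and $U=U_1$. By Lemma \ref{le:stable} and Hurwitz's theorem, it suffices to find an eigenvalue with $\re\la>0$ when $D+\delta$ is small. Suppose that there is none along a sequence $(D,\delta)\to(0,0)$. All limits below are taken along this sequence, and all constants are uniform along it. We will show that the normalized logarithm of a determinant has a holomorphic limit, compute that limit, and find that it is singular.

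\medskip\noindent{\bf Step 1: Scaling.} Define $h>0$ and $\theta\in[0,1)$ by $D=(1-\theta)h^3$ and $\delta=\theta h^{7/2}$. Then $h\to0$, and we may assume that $\theta\to\theta_0\in[0,1]$. Put
\[
\ell=1/h,\qquad \la=h^{-1/2}\zeta,\qquad \nu=h\la,\qquad b=1-\theta+\theta\zeta ,
\]
with $\zeta$ in a compact subset of the sector $|\arg\zeta|<\pi/8$. Eventually $|\la|\ge\Lambda_0$ and $|\nu|\le1$.

Stretch $(0,1)$ to $(0,\ell)$. Let $V_\ell$ be the stretched space $V$, with squared norm $\|w\|_{L^2}^2+\|w''\|_{L^2}^2$. It embeds in $C^1\cap H^1$ uniformly in $\ell$. Let $\cA_\ell$ be the stretched beam operator, and let $W(f)$ be the compression of $\Op(f)$ to $L^2(0,\ell)$. By Lemma \ref{le:edge}, equation \eqref{pencil} multiplied by $h$ becomes
\[
(\zeta^2+b\cA_\ell)w+\rho(A_0+A_1)w=0,\qquad A_0w=W(1/m_\nu)(\nu w+Uw').
\]
Here $m_\nu$ is the symbol $m$ with $\nu$ in place of $\la$, and $A_1w(x)=hq(hx)$. By Lax--Milgram, $G=(\zeta^2+b\cA_\ell)^{-1}:V_\ell'\to V_\ell$ is bounded, locally uniformly in $\zeta$. Our assumption says that
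\[
\det\nolimits_2(I+M)\neq0,\qquad\text{where } M=\rho G(A_0+A_1):V_\ell\to V_\ell .
\]

\noindent{\bf Step 2: Hilbert--Schmidt bounds.} Let $g(y)=\la w(y/h)+Uh^{-1}w'(y/h)$. In the sector, $|\la|+|\kappa_j+r|\lesssim\re\kappa_j+r$. An integration by parts then shows that the inner integrals in $\cN(g)$ are $O(\|w\|_{L^\infty})$. They are also $O(\|w\|_{C^1}/(hr))$. Hence $\cN(g)\lesssim h^{-1/2}\|w\|_{C^1}$, and
\begin{equation}\label{A1}
|A_1w|\le C\,d^{-1/2}\|w\|_{C^1},\qquad d(x)=\min(x,\ell-x),
\end{equation}
with $C$ independent of $\zeta$.

If an operator $B$ from a Hilbert space into an $L^2$ space satisfies $|Bw(x)|\le\varphi(x)\|w\|$, then $\|B\|_\HS\le\|\varphi\|_{L^2}$. So the embedding $V_\ell\subset L^2$, and its adjoint $L^2\subset V_\ell'$, have Hilbert--Schmidt norm $O(\ell^{1/2})$. By \eqref{A1}, the map $A_1$ from $V_\ell$ to $L^2(\min(d,1)^{1/2}dx)$ has Hilbert--Schmidt norm $O(\sqrt{\log\ell})$. This weighted space embeds uniformly in $V_\ell'$. Finally, $1/m_\nu$ is bounded in the sector. Therefore, locally uniformly in $\zeta$,
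\begin{equation}\label{HS}
\|GA_0\|\lesssim1,\qquad \|GA_0\|_\HS^2\lesssim\ell,\qquad \|GA_1\|_\HS^2\lesssim\log\ell,\qquad \log|\det\nolimits_2(I+M)|\le C\ell .
\end{equation}

\noindent{\bf Step 3: The spectral radius for large real $\zeta$.} Let $\zeta\ge1$. The kernel of $\Op(1/m_\nu)$ is $N=\nu E+UE'$, with $E$ taken at $\la=\nu$. By scaling and the exponential decay of $K_0$, uniformly in $0<\nu\le1$,
\[
N(x)=-\frac U{\pi\beta x}+O\big(1+\big|\log|x|\big|\big)\ \ (|x|\le1),\qquad |N|\lesssim|x|^{-1},\qquad |\nu N|+|N'|\lesssim x^{-2}.
\]
Split the integral for $A_0w(x)$ at $|x-y|=1$, and integrate by parts in the outer region. With \eqref{A1}, this gives
\[
|(A_0+A_1)w|\le C(1+d^{-1/2})\|w\|_{C^2}.
\]

The Green function of $1+\cA_L$, $L\ge1$, and its first two $x$-derivatives are $O(e^{-c|x-y|})$ uniformly in $L$. This follows from the energy estimate with a slowly growing exponential weight, and then from the differential equation. Rescale by $k=(\zeta^2/b)^{1/4}\ge\zeta^{1/4}$, noting that $b\ge1$. The kernel of $G$ and its first two derivatives are then $O(k^{-1}e^{-ck|x-y|})$. Hence
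\[
\|Mw\|_{C^2}\le C\zeta^{-1/4}\|w\|_{C^2},
\]
with $C$ independent of $\zeta$. The range of $M$ lies in $C^2$. So for any large $\zeta_0$, the spectral radius of $M$ is eventually at most $\frac12$ for $\zeta\in[\zeta_0,\zeta_0+1]$. On that interval,
\begin{equation}\label{series}
\log\det\nolimits_2(I+M)=\sum_{j\ge2}\frac{(-1)^{j-1}}j\tr M^j,\qquad |\tr M^j|\lesssim2^{-j}\ell .
\end{equation}

\noindent{\bf Step 4: The Szeg\H{o} limit.} Fix $\zeta\in[\zeta_0,\zeta_0+1]$ and $j\ge2$. We claim that
\begin{equation}\label{szego}
\frac1\ell\tr M^j\to\frac1{2\pi}\int_\R f^j\,d\xi,\qquad f(\zeta,\xi)=-\frac{\rho U^2}{\beta}\,\frac{|\xi|}{\zeta^2+(1-\theta_0+\theta_0\zeta)\xi^4}.
\end{equation}
By \eqref{HS} and cyclicity, $\tr M^j=\tr(\rho A_0G)^j+o(\ell)$, the last trace being taken on $L^2(0,\ell)$.

Let $\check f_i$ denote the kernel of $\Op(f_i)$. Computing with kernels, we find $\|W(f_2)\|_\HS^2\le\ell\|\check f_2\|_{L^2}^2$ and
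\begin{gather*}
\|W(f_1)W(f_2)-W(f_1f_2)\|_\HS^2\le\|f_1\|_{L^\infty}^2\int\min(|t|,\ell)\,|\check f_2(t)|^2dt,\\
\tr W(f_1)W(f_2)=\int(\ell-|t|)_+\check f_1(t)\check f_2(-t)\,dt .
\end{gather*}
The first integral is $o(\ell)$, uniformly for $f_2$ in compact subsets of $L^2$.

The operators $G$ and $W((\zeta^2+b\xi^4)^{-1})$ invert the same fourth order differential expression. So $(\nu+U\partial_x)G$ differs from $W(\varphi_\nu)$, where $\varphi_\nu=(\nu+iU\xi)/(\zeta^2+b\xi^4)$, by a uniformly bounded operator of rank at most four. Moreover $\nu\to0$, so $\rho\varphi_\nu/m_\nu\to f$ in $L^2(\R)$. Hence $\|\rho A_0G-W(f)\|_\HS=o(\ell^{1/2})$. Both operators are uniformly bounded and have Hilbert--Schmidt norm $O(\ell^{1/2})$. It follows that
\[
\tr(\rho A_0G)^j=\tr W(f)^j+o(\ell)=\tr W(f^{j-1})W(f)+o(\ell),
\]
which proves \eqref{szego}.

We may take $\zeta_0$ so large that $|f|\le\frac12$. Then \eqref{series} gives, on $[\zeta_0,\zeta_0+1]$,
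\begin{equation}\label{Psi}
\frac1\ell\log\det\nolimits_2(I+M)\to\Psi(\zeta)\equiv\frac1{2\pi}\int_\R\big(\log(1+f)-f\big)\,d\xi .
\end{equation}

\noindent{\bf Step 5: Contradiction.} As $\zeta$ increases over $(0,\infty)$, $\max_\xi|f|$ decreases strictly from $\infty$ to $0$. Let $\zeta_1\in(0,\zeta_0)$ be the point where it equals $1$. Then $\Psi$ is real analytic on $(\zeta_1,\infty)$, and
\[
\Psi'(\zeta)=\frac1{2\pi}\int_\R\frac{|f|\,\partial_\zeta f}{1+f}\,d\xi\to+\infty\qquad\text{as }\zeta\downarrow\zeta_1 .
\]
This follows from Fatou's lemma, because $\partial_\zeta f>0$ for $\xi\neq0$, and $1+f(\zeta_1,\cdot)$ vanishes at least to second order at some $\xi\ne0$.

On the other hand, take a bounded convex neighborhood of $[\zeta_1,\zeta_0+1]$ whose closure lies in the sector. There $\det_2(I+M)$ is holomorphic and has no zeros, so the left side of \eqref{Psi} extends holomorphically. Its real part is bounded above by \eqref{HS}, and its value at $\zeta_0$ is bounded. These functions therefore form a normal family. Any limit is holomorphic near $\zeta_1$ and agrees with $\Psi$ on $(\zeta_1,\zeta_0+1)$. This is impossible, and Theorem \ref{th:linear} is proved. \qed

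\section{Nonlinear System}\label{sec:nonlinear}

The radiation damping in \eqref{garding} gains one time derivative, whereas $F$ costs two. We therefore avoid inverting the linear part against $F$, and proceed as follows.
\begin{enumerate}
\item We show that $F$ loses no derivatives when it is tested against time derivatives of $w$.
\item We prove a finite dimensional bifurcation lemma which requires only a winding number.
\item We apply it to Galerkin approximations in $x$ and $\tau$, using Lemma \ref{le:crossing}.
\item We bound the approximate branches uniformly and pass to the limit in the branches themselves.
\end{enumerate}

\subsection{Definition of Periodic Solutions}\label{sec:solutions}

Let $\avg$ denote the mean over $\tau\in[0,2\pi]$. With $u$ as in \eqref{F}, put
\[
J(w)=\tfrac12\avg\big(D\|u_{xx}\|^2-\iota\om^2\|u_\tau\|^2\big).
\]
We work in a ball $\|w\|_2\le r_*$, where $r_*$ is small and depends only on $\chi$. For model (a) no such restriction is needed. With $\chi'$ and $\chi''$ evaluated at $w_x$,
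\begin{equation}\label{dJ}
J'(w)v=\avg\Big[D(\chi'^2w_{xx},v_{xx})+D(\chi'\chi''w_{xx}^2,v_x)-\iota\om^2\Big(\chi'\int_x^1u_{\tau\tau},v_x\Big)\Big].
\end{equation}
This is the weak form of $F$. As a functional of $v\in L^2(0,2\pi;V)$, it depends continuously on $(w,\om)\in\cH^2\times\R$, and its norm is $O(\|w\|_2^3)$. We call $w\in\cH^2$ a {\em weak periodic solution} if
\begin{equation}\label{weak}
\sum_k\big(T(ik\om,U)w_k,v_k\big)+J'(w)v=0\qquad\text{for all }v\in\cH^0 .
\end{equation}
By Lemma \ref{le:solv} and Corollary \ref{co:piston}, the $k$th term is $O(\|w_k\|_{(k)}\|v_k\|_{(k)})$. The associated load and flow are $p=\sum p_ke^{ik\om t}$ and $\phi=\sum\phi_ke^{ik\om t}$. Here $p_k=-A(ik\om)w_k$, and $\phi_k$ is the outgoing flow \eqref{flow} with load $p_k$.

Returning to the variable $t$, we call the solution {\em strong}, of class $C^l$ with $l\ge2$, if:
\begin{itemize}
\item $w\in C^l(\R;V)$, $p\in C^l(\R;X)$ and $\phi\in C^l(\R;H^1_{loc}(\overline{\R^2_+}))$;
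\item $w$ and $\delta w_t$ lie in $C(\R;W^{4,q}(0,1))$ for all $q<2$, the beam equation holds almost everywhere, and its boundary conditions hold pointwise;
\item the flow equation and its boundary conditions hold in the sense of distributions, and $p(\cdot,t)$ is continuous on $(0,1]$ with $p(1,t)=0$.
\end{itemize}
The restriction $q<2$ comes from the leading edge singularity.

\begin{lemma}\label{le:strong}
For each $l\ge2$ there is $s$ such that weak periodic solutions in $\cH^s$ are strong, of class $C^l$.
\end{lemma}

\begin{proof}
Fix $U$, let $\la$ be imaginary, and let $p=R(\la)g$ with $\|g\|_{H^1}\le1$. All bounds in this paragraph are polynomial in $|\la|$. Lemmas \ref{le:solv} and \ref{le:edge}, with $|E|\lesssim|\la x|^{-1/2}$ and continuity in $\la$, bound $p$ in $L^1$. Then \eqref{possio} bounds $p$ in $X\subset L^{3/2}$. The kernel $\Gamma$ is a multiple of $\log|x|$ plus an $H^1(-1,1)$ function. So \eqref{possio} bounds $f=Hp$ in $W^{1,3/2}\subset C^{1/3}$. The inversion formula \cite{tricomi}
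\[
p(x)=\eta(x)\Big[f(x)+\frac1\pi\int_0^1\frac{f(y)-f(x)}{\eta(y)(y-x)}\,dy\Big]
\]
shows that $p$ is continuous on $(0,1]$ and is $O(x^{-1/2}(1-x)^{1/3})$. For large $s$ the series for $w$, $p$ and $\phi$ may therefore be differentiated $l$ times in $t$. This gives the first and third properties.

Since $\chi$ is even, \eqref{weak} holds trivially for test functions with even harmonics. So the variational form of the beam equation holds at every time. It says that the moment $\mathcal M=D(1+\chi'^2)w_{xx}+\delta w_{xxt}$ satisfies $\mathcal M(1,t)=0$ and
\[
\mathcal M_x=D\chi'\chi''w_{xx}^2-\iota\chi'\int_x^1u_{tt}\,dy-\int_x^1(\rho p-w_{tt})\,dy .
\]
We recover $w_{xx}$ from $\mathcal M$ by division if $\delta=0$, and as the unique periodic solution of a linear ODE in $t$ if $\delta>0$. Iterating places $\mathcal M$ and $w_{xx}$ successively in $W^{1,1}$, $W^{1,\infty}$ and $W^{2,q}$, continuously in time. At $x=1$ we obtain in turn $w_{xx}=0$, $\mathcal M_x=0$ and $w_{xxx}=0$.
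\end{proof}

\subsection{Estimates for the Beam Nonlinearity}

Put $|w|_s^2=\sum|k|^{2s}\|w_k\|_V^2$.

\begin{lemma}\label{le:tame}
Let $s\ge0$ be an integer, let $j\in\{2s,2s+1\}$, and let $\om$ range over a bounded set. If $w$ has finitely many harmonics and $\|w\|_2\le r_*$, then
\[
|J'(w)\partial_\tau^jw|\le C_s\|w\|_2^2\,\|w\|_s^2 .
\]
For model {\rm(a)}, the bound $C_s|w|_1|w|_2|w|_s^2$ holds with no restriction on the size of $w$.
\end{lemma}

\begin{proof}
Let $B_n=\int_0^xv_1'\cdots v_n'\,dy$, with $v_l\in V$. Since $\|v'\|_{L^\infty}\le\|v\|_V$,
\[
\|B_n\|_V\le n\prod_l\|v_l\|_V,\qquad \|B_n\|\le n\|v_1\|\prod_{l>1}\|v_l\|_V .
\]
The second bound follows from an integration by parts, and it is what allows nonlinear inertia. By symmetry,
\[
\|B_n\|_V+|k_1+\dots+k_n|\,\|B_n\|\le2n^2\prod_l\|v_l\|_{(k_l)} .
\]
Expanding $\chi$ in its Taylor series, we obtain
\[
J(w)=\sum_{n\ge4}\ \sum_{k_1+\dots+k_n=0}J_{n,k}(w_{k_1},\dots,w_{k_n}),\qquad |J_{n,k}(v_1,\dots,v_n)|\le CC_0^n\prod_l\|v_l\|_{(k_l)} .
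\]
The forms $J_{n,k}$ are complex $n$-linear, and $C_0$ depends only on $\chi$.

Differentiation in the direction $\partial_\tau^jw$ multiplies each term by $i^j(k_1^j+\dots+k_n^j)$. Relabel so that $|k_1|\ge\dots\ge|k_n|\ge1$. Since the $k_l$ sum to zero, $|k_1|\le n|k_2|$ and $|k_1+k_2|\le n|k_3|$. For $j=2s+1$ the two largest terms nearly cancel:
\[
|k_1^j+k_2^j|\le j|k_1|^{2s}|k_1+k_2| .
\]
For either value of $j$ it follows that
\[
|k_1^j+\dots+k_n^j|\le(j+1)\,n^{s+1}|k_1|^s|k_2|^s|k_3| .
\]
There are at most $n^3$ positions for the three largest indices. Apply Cauchy--Schwarz in $(k_1,k_2)$, and use $\sum|k|\,\|w_k\|_{(k)}\le C_1\|w\|_2$ for the other indices. The terms of degree $n$ contribute at most
\[
C_s\,n^{s+4}C_0^n\,(C_1\|w\|_2)^{n-2}\|w\|_s^2 .
\]
The sum over $n\geq4$ gives the claim if $C_0C_1r_*\le\frac12$. For model (a) only $n=4$ occurs, only $V$-norms enter, and $\sum\|w_k\|_V\lesssim|w|_1$.
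\end{proof}

\subsection{A Finite Dimensional Bifurcation Lemma}

The next lemma is a form of the global Hopf theorem of \cite{ize,AY,CMY}. We include a proof of the version we need. Let the circle act on $\C^n$ by $e^{i\vartheta}\cdot y=(e^{ik_j\vartheta}y_j)_j$, with positive integer weights $k_j$. Let $Q_0\subset Q$ be closed rectangles in $\R^2$.

\begin{lemma}\label{le:degree}
Let $f:\{|y|\le r_0\}\times Q\to\C^n$ be continuous and equivariant. Assume that $f(y,\mu)=L(\mu)y+o(|y|)$ uniformly in $\mu$, with $L(\mu)$ complex linear and continuous in $\mu$. Let $L_k$ be the block of $L$ on the coordinates of weight $k$. Suppose that $\det L_1$ does not vanish on $\partial Q_0$ and has nonzero winding number there. Then
\[
Z=\{(y,\mu):f(y,\mu)=0,\ y\ne0\}\cup\{(0,\mu):\det L(\mu)=0\}
\]
contains a continuum which meets both $\{(0,\mu):\mu\in Q_0,\ \det L_1(\mu)=0\}$ and
\begin{equation}\label{target}
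\{|y|=r_0\}\cup\{\mu\in\partial Q\}\cup\{y=0,\ \mu\notin\operatorname{int}Q_0\}.
\end{equation}
\end{lemma}

\begin{proof}
The set $Z$ is compact. If two disjoint closed subsets of a compact metric space are not joined by a continuum, then some open and closed set contains the first and misses the second \cite{whyburn}. Suppose that the lemma fails, and let $Z_1\subset Z$ be such a set. It is invariant, since the circle is connected.

The compact set $\{\mu:(0,\mu)\in Z_1\}$ has a smoothly bounded neighborhood $\Omega\Subset\operatorname{int}Q_0$ whose closure contains no other zero of $\det L$. Let $n_k$ be the total winding number of $\det L_k$ along $\partial\Omega$. Then $n_1\ne0$. We claim that
\begin{equation}\label{fuller}
\sum_kn_k/k=0 .
\end{equation}

Let $N$ be a common multiple of the weights. For a unit vector $b\in\C^n$ put $y(b)_j=|b_j|(b_j/|b_j|)^{k_j}$, with the value $0$ when $b_j=0$. Define
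\[
g_r(b,\mu)_j=\big(r^{-1}f_j(r\,y(b),\mu)\big)^{N/k_j},\qquad 0<r\le r_0 ,
\]
and extend to $r=0$ by continuity. Then $g_r(e^{i\vartheta}b,\mu)=e^{iN\vartheta}g_r(b,\mu)$. So $g_r$ is a family of sections of a complex vector bundle of rank $n$ over the oriented $2n$-manifold $\C P^{n-1}\times\operatorname{int}Q$. The zeros with $(r\,y(b),\mu)\in Z_1$ form a compact and relatively open part of the zero set of this family, and none has $r=r_0$. By homotopy invariance of the intersection number with the zero section, the algebraic number of zeros of $g_0$ in $\C P^{n-1}\times\Omega$ is zero.

This number depends only on the homotopy classes of the invertible matrices $L_k|_{\partial\Omega}$. Loops of invertible complex matrices are classified by their determinants. We may therefore compute with a diagonal $L$ whose entries have nondegenerate and mutually distinct zeros in $\Omega$. The section then vanishes exactly where $[b]$ is the $j$th coordinate axis and $\mu$ is a zero of the $j$th entry, for some $j$. At such a point the $j$th component has degree $\pm N/k_j$ in $\mu$, according to the sign of the zero. Each other component has degree $N$ in its own coordinate. The total is $N^n\sum n_k/k$, which proves \eqref{fuller}.

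For each integer $e\ge1$, equivariance shows that $f$ preserves the span of the coordinates whose weights are divisible by $e$. The same argument on this subspace gives $\sum_{e\mid k}n_k/k=0$. Descending induction on $e$ yields $n_e=0$ for all $e$. This contradicts $n_1\ne0$.
\end{proof}

\subsection{Galerkin Branches and the Limit Process}

Assume that $U_*<1$, and let $\epsilon_*$ be as in Lemma \ref{le:crossing}. Call $Q=[\om_0,\om_1]\times[U_0,U_1]$ {\em admissible} if
\begin{itemize}
\item $0<U_0\le U_*-\epsilon_*$ and $U_*+\epsilon_*\le U_1<1$;
\item $\om_1>\Lambda_1$, $\om_0>0$, and no speed in $[U_0,U_1]$ has an eigenvalue with $|\la|\le\om_0$.
\end{itemize}
By Lemma \ref{le:stable}, the last condition holds for all small $\om_0$. Put $Q_0=[\om_0,\om_1]\times[U_*-\epsilon_*,U_*+\epsilon_*]$.

Let $\pi_N$ be the orthogonal projection onto the first $N$ eigenfunctions of $\cA$. Let $\cH_N$ consist of those $w\in\cH^2$ with $w_k=\pi_Nw_k$ for all $k$, and $w_k=0$ for $|k|>N$. A {\em Galerkin solution} is a $w\in\cH_N$ satisfying \eqref{weak} for all $v\in\cH_N$.

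Test with $v=(-1)^s\partial_\tau^{2s}(\om\partial_\tau+\frac\rho2)w$, whose harmonics are $k^{2s}(ik\om+\frac\rho2)w_k$. For $(\om,U)\in Q$, Lemmas \ref{le:garding} and \ref{le:tame} give
\begin{equation}\label{apriori}
c\|w\|_s^2+\delta\om_0^2|w|_{s+1}^2\le C_s\sum_{|k|\om_0\le\Lambda_1}\|w_k\|^2+C_s\|w\|_2^2\|w\|_s^2 ,
\end{equation}
with constants independent of $N$. For model (a), the last term may be replaced by $C_s|w|_1|w|_2|w|_s^2$.

\begin{proposition}\label{pr:branch}
Let $Q$ be admissible and let $r_0>0$, with $r_0\le r_*$ except for model {\rm(a)}. Suppose that the Galerkin solutions with $(\om,U)\in Q$ and $\|w\|_2\le r_0$ are bounded in $\cH^3$, uniformly in $N$. Then $\{\|w\|_2\le r_0\}\times Q$ contains a continuum made of nontrivial weak periodic solutions and neutral points. It contains a point $(0,\om_*,U_*)$, with $i\om_*$ an eigenvalue, and it meets
\begin{equation}\label{exit}
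\{\|w\|_2=r_0\}\cup\{(\om,U)\in\partial Q\}\cup\{w=0,\ |U-U_*|\ge\epsilon_*\}.
\end{equation}
Every uniform $\cH^s$ bound on these Galerkin solutions also holds on the continuum.
\end{proposition}

\begin{proof}
{\bf Step 1: The winding number.} Consider the half annulus $\{\la\in\Pi:\om_0\le|\la|\le\om_1\}$. By Lemma \ref{le:crossing}, the winding number of $\Theta(\cdot,U)$ along its boundary is $0$ at $U_*-\epsilon_*$ and is some $n>0$ at $U_*+\epsilon_*$. For intermediate speeds, $\Theta$ has no zeros on the two arcs. The two straight sides contribute equally to the change, because $\Theta(\bar\la,U)=\overline{\Theta(\la,U)}$. Hence $\Theta(i\om,U)$ has winding number $\pm n/2\ne0$ along $\partial Q_0$. Now $\pi_NK\to K$ in Hilbert--Schmidt norm, locally uniformly in $(\la,U)$. So $\det_2(I+\pi_NK(i\om,U))$ has the same winding number for large $N$.

\medskip\noindent{\bf Step 2: Approximate branches.} Use the modal amplitudes of the $w_k$, $k>0$, as complex coordinates on $\cH_N$, scaled so that $|y|=\|w\|_2$. Translation in $\tau$ acts with weight $k$, and the Galerkin equations are equivariant. The block $L_k$ is the Galerkin matrix of $T(ik\om,U)$. In particular, $\det L_1$ equals $\det_2(I+\pi_NK(i\om,U))$ times a continuous function without zeros in $Q$. Lemma \ref{le:degree} provides a continuum $\mathcal C_N$ for each large $N$.

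\medskip\noindent{\bf Step 3: Compactness.} Let $(w^N,\om_N,U_N)\in\mathcal C_N$ along a sequence $N\to\infty$. On a subsequence, $w^N\rightharpoonup w$ in $\cH^3$ and $(\om_N,U_N)\to(\om,U)$. Let $\tilde w^N$ be the projection of $w$ onto $\cH_N$, and let $v^N=w^N-\tilde w^N$. Then $v^N\rightharpoonup0$ in $\cH^3$, so $v^N$ and $v^N_x$ tend to zero uniformly.

Test the Galerkin equation with $v^N$. The linear inertia term and the last two terms of \eqref{dJ} tend to zero. Each flow term $(Aw_k^N,v_k^N)$ tends to zero and is $O(k^{-6})$. What remains is
\[
\avg\big(D(1+\chi'(w_x^N)^2)\,w^N_{xx}+\delta\om_Nw^N_{xx\tau},\ v^N_{xx}\big)\to0 .
\]
The same holds with $\tilde w^N_{xx}$ in place of $w^N_{xx}$ in both terms, since the first factor then converges strongly in $L^2$. Subtract, and use $\avg(v^N_{xx\tau},v^N_{xx})=0$. We obtain $|v^N|_0\to0$. With the bound in $\cH^3$, this gives $w^N\to w$ in $\cH^2$. Hence $w$ satisfies \eqref{weak}.

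\medskip\noindent{\bf Step 4: Trivial limits are neutral points.} Suppose that $w=0$ and that $ik\om$ is not an eigenvalue for any odd $k$. For the finitely many $k$ with $|k|\om_0\le\Lambda_1$, the operators $I+\pi_NK(ik\om_N,U_N)$ have uniformly bounded inverses when $N$ is large. For all other $k$, the block $L_k$ is invertible by \eqref{garding}. So $\det L\ne0$, and therefore $w^N\ne0$. The low harmonics of $w^N$ are $O(\|w^N\|_2^3)$ by \eqref{dJ}. Now \eqref{apriori} with $s=2$ gives
\[
\|w^N\|_2^2\lesssim\|w^N\|_2^6+\|w^N\|_2^4,
\]
which contradicts $w^N\to0$.

\medskip\noindent{\bf Step 5: The limiting continuum.} By Step 3, the union of the $\mathcal C_N$ is relatively compact. A subsequence therefore converges in the Hausdorff metric, and its limit is a continuum. This continuum meets \eqref{exit}, because $\mathcal C_N$ meets the closed set \eqref{target}. It also contains a point $(0,\om_*,U)$ with $(\om_*,U)\in Q_0$ and $\Theta(i\om_*,U)=0$. By Lemma \ref{le:crossing}, $U=U_*$. The $\cH^s$ bounds pass to the limit by lower semicontinuity.
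\end{proof}

\subsection{Completion of the Proofs of Theorems \ref{th:main} and \ref{th:global}}

\begin{proof}[Proof of Theorem \ref{th:main}]
Given $l\ge2$, take an integer $s\ge3$ as in Lemma \ref{le:strong}. Take an admissible rectangle with $Q=Q_0$, and choose $r_0\le r_*$ with $C_sr_0^2\le c/2$ in \eqref{apriori}. The Galerkin solutions with $\|w\|_2\le r_0$ are then bounded in $\cH^s$. This bound does not use the term containing $\delta$.

Proposition \ref{pr:branch} gives a continuum through $(0,\om_*,U_*)$. Its nontrivial points are strong solutions of class $C^l$. It is not a single point, because $(0,\om_*,U_*)$ does not lie in \eqref{exit}. By Lemma \ref{le:crossing}, there are only finitely many neutral points over $Q_0$. So some neighborhood of $(0,\om_*,U_*)$ contains no other one.

In a continuum with more than one point, every neighborhood of a point contains a subcontinuum which properly contains that point \cite{whyburn}. Take $\mathcal C$ to be such a subcontinuum. By connectedness, $\|w\|_2$ takes all small positive values on $\mathcal C$. By compactness, $(\om,U)\to(\om_*,U_*)$ as $\|w\|_2\to0$ in $\mathcal C$.
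\end{proof}

\begin{proof}[Proof of Theorem \ref{th:global}]
{\bf Step 1: Saturation.} For model (a), $J(w)=\frac D2\avg\|w_xw_{xx}\|^2$. Thus $J'(w)w_\tau=0$ and $J'(w)w=4J(w)$. Test \eqref{weak} with $(\om\partial_\tau+\frac\rho2)w$ and use \eqref{garding}. With $w_t=\om w_\tau$,
\[
c\avg\big(\|w_t\|^2+\|w\|_V^2\big)+\delta\avg\|w_t\|_V^2+2\rho J(w)\le C\avg\|w\|^2 .
\]
Since $w_x^2\le2\|w_xw_{xx}\|$ pointwise, the right side is at most $CJ(w)^{1/2}$. So the left side is bounded independently of $\om$ and $\delta$. This proves (i). The same bound holds for Galerkin solutions.

\medskip\noindent{\bf Step 2: Higher norms.} Let $\delta>0$ and let $Q$ be admissible. Step 1 bounds $|w|_1$ for all Galerkin solutions over $Q$. The version of \eqref{apriori} for model (a), with $s=1$, gives $\delta\om_0^2|w|_2^2\le C+C|w|_2$. So $|w|_2$ is bounded. Induction on $s$ then bounds every norm $\|w\|_s$, uniformly in $N$. Apply Proposition \ref{pr:branch} with $r_0$ larger than the bound on $\|w\|_2$. The resulting continuum lies in $\mathcal S$ by Lemma \ref{le:strong}. It reaches either $\partial Q$ or a neutral point with $U\ne U_*$.

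\medskip\noindent{\bf Step 3: The alternative.} Let $\mathcal C$ be the union of the components in $\mathcal S$ of the finitely many points $(0,\om_*,U_*)$ with $i\om_*$ an eigenvalue. Suppose that none of these components has any of the three properties in (ii). Then all neutral points of $\mathcal C$ have $U=U_*$. Moreover $\sup_{\mathcal C}U<1$, by connectedness, and $\underline\om=\inf_{\mathcal C}\om>0$.

For a nontrivial point of $\mathcal C$, test \eqref{weak} with $\om w_\tau$. With $\la_k=ik\om$,
\[
\sum_k\Big[\delta|\la_k|^2\|w_k\|_V^2+\rho\re\big(A(\la_k)w_k,\la_kw_k\big)\Big]=0 .
\]
By Corollary \ref{co:piston}, there is $\Lambda_2$ such that the $k$th term is at least $\|w_k\|_V^2$ when $|\la_k|\ge\Lambda_2$. Hence $\om<\Lambda_2$. For $|\la_k|\le\Lambda_2$, put $g=\la_kw_k+Uw_k'$. Lemma \ref{le:solv} gives
\[
\re(Rg,\la_kw_k)=\re(Rg,g)-U\re(Rg,w_k')\ge-CU\|w_k\|_V^2 .
\]
Hence $\rho CU\ge\delta\underline\om^2$. Neutral points have $\om\le\Lambda_1$. It follows that $\mathcal C$ lies over the interior of an admissible rectangle $Q$. The continuum of Step 2 is contained in $\mathcal C$, so it can reach neither $\partial Q$ nor a neutral point with $U\ne U_*$. This contradiction proves (ii).
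\end{proof}

\end{document}
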